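\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\NEbar}{\overline{\mathrm{NE}}}

\title[Surfaces of globally $F$-regular type]
{An elementary proof that surfaces of globally $F$-regular type are of Fano type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
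We give a short, elementary proof that in characteristic zero every
projective surface of globally $F$-regular type is of Fano type.
The boundary comes from the common part of an effective anticanonical
$\bQ$-divisor and the divisor of one Frobenius splitting.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

Global $F$-regularity is expected to detect, through reduction modulo $p$,
exactly those varieties which carry a log Fano structure
(see Definitions \ref{df:fano} and \ref{df:gfr} for the terminology).
This expectation is due to Schwede and Smith.

\begin{conjecture}[{\cite[Question 7.1]{SS}}]\label{cj:SS}
For normal projective varieties in characteristic zero, being of globally
$F$-regular type is equivalent to being of Fano type.
\end{conjecture}

They showed that Fano type implies globally $F$-regular type
\cite[Theorem 1.2]{SS}. They also showed that a globally $F$-regular
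projective variety has a log Fano boundary in its own characteristic
\cite[Theorem 4.3]{SS}, but such a boundary need not come from
characteristic zero. The conjecture is known for Mori dream spaces
\cite{GOST}, for smooth threefolds with nef anticanonical divisor
\cite{CKT}, and for surfaces. This note gives a simpler proof of the last
case.

\begin{theorem}[{\cite[Theorem 1.2]{Ok}; see also \cite{GT,HP}}]\label{th:main}
Over an arbitrary field of characteristic zero, every projective surface
$X$ of globally $F$-regular type is of Fano type.
\end{theorem}

The proof goes as follows. On the minimal resolution $Y$, the Riemann--Roch
theorem provides an effective $\bQ$-divisor $D\sim_{\bQ}-K_Y$
(Lemma \ref{lm:nonvanishing}). It lives in characteristic zero but may be
very singular. On a reduction $Y_\mu$, a Frobenius splitting provides an
effective $\bQ$-divisor $\Gamma$ with mild singularities
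(Proposition \ref{pr:splitting}), which may not lift. We take the
coefficientwise minimum
\[
 B_\mu=\min(D_\mu,\Gamma).
\]
It lifts to a divisor $B$ on $Y$ because it is at most $D_\mu$. The pair
$(Y,B)$ is klt because $B_\mu$ is at most $\Gamma$. Finally, $-(K_Y+B)$ is
nef and big because $D_\mu-B_\mu$ and $\Gamma-B_\mu$ have no common
component.

Three earlier proofs are known to us. Okawa \cite{Ok} uses the minimal model
program in positive characteristic and deformation theory. Hwang and Park
\cite{HP} use Sakai's theory of anticanonical models. The shortest one, and
the closest to ours, is that of Gongyo and Takagi \cite{GT}. Its key step is
that the Zariski decomposition of $-K_Y$ commutes with reduction modulo $p$
\cite[Lemma 4.2 and Proposition 4.3]{GT}, and it draws on
\cite[Theorem 4.3]{SS}, on the theory of $F$-regular pairs \cite{HW}, and on
Shokurov's nonvanishing theorem. Taking the minimum makes that step
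unnecessary. We need no Zariski decomposition in either characteristic, no
$F$-regular pairs, and none of the three results just named. The only fact
about Frobenius that we quote is duality on a smooth variety, and the other
tools are textbook material on surfaces.

Several ingredients are not new. From \cite{GT} we keep the idea of fixing an
effective divisor in characteristic zero before choosing the prime. Both
\cite{GT} and \cite{HP} work on the minimal resolution. The minimum is akin
to Bauer's observation that the maximum of two effective nef divisors on a
surface is nef \cite{Ba}. The statements of Section \ref{sc:prelim} are known
in substance. We prove them so that the whole argument is on the page, and
indicate their origins there.

\section{Preliminaries}\label{sc:prelim}

We follow \cite{KM} for pairs and their discrepancies $a(E,X,\Delta)$.
A pair is klt (resp.\ log canonical) if $a(E,X,\Delta)>-1$ (resp.\ $\ge-1$)
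for all prime divisors $E$ on or over $X$. In characteristic zero it suffices
to test the divisors on one log resolution \cite[Section 2.3]{KM}. Curves are
integral, and $F$ is the absolute Frobenius morphism.

\begin{definition}\label{df:fano}
A normal projective variety $X$ is \emph{of Fano type} if it has a
\emph{log Fano boundary}, that is, an effective $\bQ$-divisor $\Delta$ with
$-(K_X+\Delta)$ ample and $\bQ$-Cartier and with $(X,\Delta)$ klt.
\end{definition}

\begin{definition}\label{df:gfr}
A normal variety $X$ over a perfect field of characteristic $p>0$ is
\emph{globally $F$-regular} if for each effective divisor $G$ there are
$e\ge1$ and an $\cO_X$-linear map $\varphi\colon F^e_*\cO_X(G)\to\cO_X$ with
$\varphi(1)=1$. A projective variety $X$ over a field $k$ of characteristic
zero is \emph{of globally $F$-regular type} if $X\cong X_A\otimes_Ak$ for a
finitely generated subring $A\subset k$ and a flat projective $A$-scheme
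$X_A$ whose closed fibers are globally $F$-regular.
\end{definition}

Including normality in the definition loses nothing, since strongly
$F$-regular rings are normal. It passes from the closed fibers to $X$.

\begin{remark}\label{rm:reduction}
Let $X$ be a surface of globally $F$-regular type over $k=\bar k$. A ring
homomorphism $\mu\colon A\to\Fbar$ defines a geometric closed fiber $X_\mu$.
This fiber is globally $F$-regular: an effective divisor on it is bounded
above by one defined over the finite field $\mu(A)$, and splittings extend
along separable algebraic extensions of the base field. In particular, $A$
may be replaced by any larger finitely generated subring of $k$.

Suppose we are given finitely many resolutions of $X$, morphisms between
them, curves on them (including the exceptional ones), ample divisors, and
$\bQ$-linear equivalences. By the usual spreading out
\cite[\S\S8--9]{EGA}, we can enlarge $A$ so that these data are defined over
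$A$ and the following hold for every $\mu$.
\begin{itemize}
\item Resolutions remain resolutions, with the same exceptional curves, and
the given curves remain distinct curves.
\item The given ample divisors remain ample, and the given equivalences
remain valid.
\item Intersection numbers, $\chi(\cO)$, and the coefficients of pull-backs
and of relative canonical divisors are unchanged.
\end{itemize}
We then call $\mu$ \emph{adapted} to the data, and denote reduction by the
subscript $\mu$.
\end{remark}

All that we need from positive characteristic is the next proposition. The
divisor of a splitting goes back to \cite{MR} and underlies
\cite[Theorem 4.3]{SS}. Its log canonicity is due to \cite{HW}, and its
extension to the resolution to \cite{HWY}.

\begin{proposition}\label{pr:splitting}
Let $X$ be a globally $F$-regular projective surface over $\Fbar$, and let
$f\colon Y\to X$ be a resolution such that $K_Y$ is $f$-nef. Then
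$\chi(\cO_Y)=1$. Moreover, for every effective divisor $H$ on $Y$ there are
an effective $\bQ$-divisor $\Gamma$ and a rational number $\varepsilon>0$
such that
\[
 K_Y+\Gamma+\varepsilon H\sim_{\bQ}0
 \quad\text{and}\quad
 (Y,\Gamma+\varepsilon H)\text{ is log canonical.}
\]
\end{proposition}

\begin{proof}
Choose an effective Cartier divisor $G$ on $X$ with $f^*G\ge H$. Take
$\varphi$ as in Definition \ref{df:gfr}, put $q=p^e$, and extend $\varphi$
to the function field.

On a smooth variety $U$, duality for Frobenius gives an isomorphism
$\mathcal{H}om(F^e_*\cO_U,\cO_U)\cong F^e_*\omega_U^{1-q}$ of
$F^e_*\cO_U$-modules, compatible with restriction to open subsets
(see \cite[Section 1.3]{BK} or \cite[Section 4]{SS}). Thus $\varphi$
corresponds to a nonzero rational section $\sigma$ of $\omega^{1-q}$. If $E$
is a prime divisor on a normal birational model of $X$, with valuation ring
$R_E$, and $h\ne0$ is a rational function, then
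\begin{equation}\label{eq:duality}
 \varphi(hR_E)\subset R_E
 \iff \ord_E(h)+\ord_E(\sigma)\ge0 .
\end{equation}

By \eqref{eq:duality} we have $\dv_X\sigma\ge G$, so the negative part $W_-$
of $W=\dv_Y\sigma-f^*G$ is $f$-exceptional. As $W\sim(1-q)K_Y-f^*G$ and $K_Y$
is $f$-nef, we get $0\ge W\cdot W_-\ge-W_-^2$. The intersection form is
negative definite on exceptional divisors, so $W_-=0$ and
$\dv_Y\sigma\ge H$. Put
\[
 \varepsilon=1/(q-1),\qquad \Gamma=\varepsilon(\dv_Y\sigma-H)\ge0 .
\]
Then $K_Y+\Gamma+\varepsilon H=K_Y+\varepsilon\dv_Y\sigma$ is $\varepsilon$
times a principal divisor, and its pull-back to a normal model $Z$ over $Y$
is $K_Z+\varepsilon\dv_Z\sigma$. Hence
$a(E,Y,\Gamma+\varepsilon H)=-\varepsilon\ord_E(\sigma)$ for every $E$. For a
uniformizer $t$ of $R_E$ we have $\varphi(t^{-q})=t^{-1}\notin R_E$, so
$\ord_E(\sigma)\le q-1$ by \eqref{eq:duality}. This proves log canonicity.

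Finally, by \eqref{eq:duality} and $\dv_Y\sigma\ge H$, the map $\varphi$
splits $\cO_Y\to F^e_*\cO_Y(H)$. So $H^i(Y,\cO_Y)$ injects into
$H^i(Y,\cO_Y(H))$, which is zero for $i>0$ if $H$ is chosen sufficiently
ample.
\end{proof}

The following nonvanishing is classical; compare \cite{Sa} and
\cite[Lemma 4.4]{GT}.

\begin{lemma}\label{lm:nonvanishing}
Let $Y$ be a smooth projective surface over an algebraically closed field.
If $\chi(\cO_Y)=1$ and $K_Y\cdot H<0$ for every ample divisor $H$, then
$|-mK_Y|\neq\emptyset$ for some $m\ge1$.
\end{lemma}

\begin{proof}
By Kleiman's criterion, the closed cone $\NEbar(Y)$ is dual to the ample cone
and contains no line. So $-K_Y$ lies in it and is a finite sum of extremal
classes. An extremal class $\xi$ is either nef or a multiple of a curve.
Indeed, suppose that $\xi\cdot C<0$ for a curve $C$. Write $\xi$ as a limit
of effective $\bR$-divisors. Their coefficients along $C$ are bounded, so we
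may assume that these converge to some $a\ge0$. Then $\xi-aC\in\NEbar(Y)$ and
$(\xi-aC)\cdot C\ge0$. Thus $a>0$, and $\xi$ is a multiple of $C$ by
extremality. It follows that
\[
 -K_Y=P+N
\]
for $\bR$-divisors $P$ and $N$ with $P$ nef and $N$ effective.

Fix an ample divisor $H$. By Dirichlet's approximation theorem there are an
integer $m\ge1$ and a divisor $N'$ with integer coefficients, supported on
$\Supp N$, such that the coefficients of $S=mN-N'$ are as small as we like.
We make them so small that
\[
 -N\le 3S\le N,\qquad S\cdot(N+S)>-2,\qquad (K_Y-S)\cdot H<0 .
\]
Then $N'$ and $mN+(2m+1)S$ are effective. The divisor $L=-mK_Y-N'=mP+S$
therefore satisfies
\[
 L\cdot(L-K_Y)=m(m+1)P^2+P\cdot\bigl(mN+(2m+1)S\bigr)+S\cdot(N+S)>-2,
\]
so $\chi(L)>0$ by Riemann--Roch. Also $h^2(L)=h^0(K_Y-L)=0$, because
$(K_Y-L)\cdot H<0$. Hence $h^0(-mK_Y)\ge h^0(L)>0$.
\end{proof}

Lastly we record the standard passage from a weak log Fano pair on a
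resolution to a log Fano boundary over the original field.

\begin{lemma}\label{lm:descent}
Let $X$ be a normal projective surface over a field $k$ of characteristic
zero, and let $f\colon Y\to X_{\bar k}$ be a resolution. Suppose that $B$ is
an effective $\bQ$-divisor such that $(Y,B)$ is klt and $M=-(K_Y+B)$ is nef
and big. Then $X$ is of Fano type.
\end{lemma}

\begin{proof}
By Kodaira's lemma \cite[Proposition 2.61]{KM}, there is an effective divisor
$E$ such that $M-tE$ is ample for all small $t>0$. Fix such a rational $t$
with $(Y,B+tE)$ klt. Take an ample $\bQ$-Cartier $\bQ$-divisor $G$ on
$X_{\bar k}$ so small that $M-tE-f^*G$ is ample. By Bertini's theorem there
is an effective $T\sim_{\bQ}M-tE-f^*G$ such that $(Y,\Theta)$ is klt, where
$\Theta=B+tE+T$. Now $K_Y+\Theta=-f^*G+r\dv(h)$ for some $r\in\bQ$ and some
rational function $h$. For $\Delta=f_*\Theta$, it follows that
$K_{X_{\bar k}}+\Delta=-G+r\dv(h)$ is $\bQ$-Cartier and anti-ample, and that
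it pulls back to $K_Y+\Theta$. So $\Delta$ is a log Fano boundary on
$X_{\bar k}$.

The finitely many Galois conjugates of $\Delta$ over $k$ are log Fano
boundaries too. So is their average, since ampleness and the klt condition
are convex. The average is defined over $k$, and both conditions can be
checked over $\bar k$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sc:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $k$ be the base field and let $f\colon Y\to X_{\bar k}$ be the minimal
resolution, so that $K_Y$ is $f$-nef. It suffices to construct a divisor $B$
as in Lemma \ref{lm:descent}. We may therefore assume $k=\bar k$, treating
the connected components of $X_{\bar k}$ separately if there are several.
Proposition \ref{pr:splitting} applies to $f_\mu\colon Y_\mu\to X_\mu$
whenever $\mu$ is adapted to $f$.

Let $H$ be any effective ample divisor on $Y$. Applying the proposition to
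$H_\mu$, for some $\mu$ adapted to $f$ and $H$, we find
\[
 \chi(\cO_Y)=1,\qquad K_Y\cdot H=-(\Gamma+\varepsilon H_\mu)\cdot H_\mu<0 .
\]
Every ample divisor has an effective multiple, so
Lemma \ref{lm:nonvanishing} gives
\[
 -K_Y\sim_{\bQ}D=\sum_i d_iC_i
\]
with distinct curves $C_i$ and rational numbers $d_i>0$.

Now fix an effective ample divisor $H$ whose support contains $\Supp D$, and
a log resolution $g\colon Z\to Y$ of $D$ which is an isomorphism outside
$\Supp D$. Choose a new $\mu$, adapted to $f$, $g$, $H$, the components of
$D$ and $g^*D$, and the equivalence above. Let $\Gamma$ and $\varepsilon$ be
given by Proposition \ref{pr:splitting} for $H_\mu$, and let $\gamma_i$ be
the coefficient of $C_{i,\mu}$ in $\Gamma$. Define an effective
$\bQ$-divisor on $Y$ by
\[
 B=\sum_i\min(d_i,\gamma_i)\,C_i .
\]

\emph{The pair $(Y,B)$ is klt.}
Since $g$ is a log resolution of $(Y,B)$, we need only test the components
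$E$ of $g^*D$. In the formula
\[
 a(E,Y,B)=\ord_E(K_{Z/Y})-\sum_i\min(d_i,\gamma_i)\ord_E(g^*C_i),
\]
all the orders are unchanged by reduction. Moreover $B_\mu\le\Gamma$, and
$E_\mu$ lies over $\Supp H_\mu$. Therefore
\[
 a(E,Y,B)=a(E_\mu,Y_\mu,B_\mu)
 >a(E_\mu,Y_\mu,\Gamma+\varepsilon H_\mu)\ge-1 .
\]

\emph{The divisor $-(K_Y+B)$ is nef and big.}
It is $\bQ$-linearly equivalent to $M=D-B$. Put $R=\Gamma-B_\mu$. By the
definition of $B$, the divisors $M_\mu$ and $R$ are effective and have no
common component. From
$D_\mu\sim_{\bQ}-K_{Y_\mu}\sim_{\bQ}\Gamma+\varepsilon H_\mu$ we obtain
\begin{equation}\label{eq:key}
 M_\mu\sim_{\bQ}R+\varepsilon H_\mu .
\end{equation}
In particular $M\ne0$. If $C$ is a component of $M$, then $C_\mu$ is not a
component of $R$, so
\[
 M\cdot C=R\cdot C_\mu+\varepsilon H_\mu\cdot C_\mu>0 .
\]
Thus the nonzero effective divisor $M$ is positive on each of its
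components. Hence $M$ is nef and $M^2>0$, which completes the proof.
\end{proof}

\section{Concluding discussion: the prime and the dimension}

The prime in the construction of $B$ is chosen after $D$, and one cannot
expect an arbitrary smooth reduction to serve. For instance, the blow-up of
$\mathbb{P}^2$ at nine collinear points in characteristic $p$ is $F$-split
and of Fano type, but it has lifts to characteristic zero which are not of
Fano type \cite[Section 6]{BBKW}.

On the other hand, each use of Proposition \ref{pr:splitting} requires just
one adapted $\mu$ with $X_\mu$ globally $F$-regular. When $A$ is enlarged to
$A'$, the image of $\Spec A'\to\Spec A$ contains a dense open set. So the
proof applies unchanged to a normal projective surface with a model whose
fibers are globally $F$-regular over a Zariski dense set of closed points.

In higher dimensions two obstacles appear, even for smooth varieties. The
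first is the existence of $D$, for which Lemma \ref{lm:nonvanishing} relies
on the Riemann--Roch formula for surfaces. If $D$ is given, the same minimum
defines a klt pair $(Y,B)$, and \eqref{eq:key} still holds. The second
obstacle is that \eqref{eq:key} then gives no control over curves contained
in $\Supp M_\mu\cap\Supp R$. On a surface there are no such curves.

\begin{thebibliography}{BBKW}

\bibitem[Ba]{Ba}
T.~Bauer, \emph{A simple proof for the existence of Zariski decompositions on
surfaces}, J. Algebraic Geom. \textbf{18} (2009), 789--793.

\bibitem[BBKW]{BBKW}
F.~Bernasconi, I.~Brivio, T.~Kawakami, and J.~Witaszek, \emph{Lifting
globally $F$-split surfaces to characteristic zero}, arXiv:2205.01779.

\bibitem[BK]{BK}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and
representation theory}, Progr. Math. \textbf{231}, Birkh\"auser, 2005.

\bibitem[CKT]{CKT}
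P.~Cascini, T.~Kawakami, and S.~Takagi, \emph{Threefolds of globally
$F$-regular type with nef anti-canonical divisor}, arXiv:2410.03871.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV,
troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[GOST]{GOST}
Y.~Gongyo, S.~Okawa, A.~Sannai, and S.~Takagi, \emph{Characterization of
varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom.
\textbf{24} (2015), 159--182.

\bibitem[GT]{GT}
Y.~Gongyo and S.~Takagi, \emph{Surfaces of globally $F$-regular and $F$-split
type}, Math. Ann. \textbf{364} (2016), 841--855. Numbering as in
arXiv:1305.3056.

\bibitem[HP]{HP}
D.~Hwang and J.~Park, \emph{Characterization of log del Pezzo pairs via
anticanonical models}, Math. Z. \textbf{280} (2015), 211--229.

\bibitem[HW]{HW}
N.~Hara and K.-i.~Watanabe, \emph{$F$-regular and $F$-pure rings vs.\ log
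terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11}
(2002), 363--392.

\bibitem[HWY]{HWY}
N.~Hara, K.-i.~Watanabe, and K.-i.~Yoshida, \emph{Rees algebras of
$F$-regular type}, J. Algebra \textbf{247} (2002), 191--218.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge University Press, 1998.

\bibitem[MR]{MR}
V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology
vanishing for Schubert varieties}, Ann. of Math. (2) \textbf{122} (1985),
27--40.

\bibitem[Ok]{Ok}
S.~Okawa, \emph{Surfaces of globally $F$-regular type are of Fano type},
Tohoku Math. J. (2) \textbf{69} (2017), 35--42. Numbering as in
arXiv:1506.04900.

\bibitem[Sa]{Sa}
F.~Sakai, \emph{Anticanonical models of rational surfaces}, Math. Ann.
\textbf{269} (1984), 389--410.

\bibitem[SS]{SS}
K.~Schwede and K.~E.~Smith, \emph{Globally $F$-regular and log Fano
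varieties}, Adv. Math. \textbf{224} (2010), 863--894.

\end{thebibliography}

\end{document}
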